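\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\OK}{\mathcal{O}_{K}}

\begin{document}

\title{Integer multipliers and periodic Poincar\'{e} functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A rational map of degree at least $2$, or a nonaffine entire map, with all its multipliers in the ring of integers of an imaginary quadratic field is a power, Chebyshev or Latt\`{e}s map. This is due to Ji and Xie for rational maps and to Buff, Gauthier, Huguin and Raissy for entire maps. We give a short proof of both results that uses only Picard's theorems, Koenigs linearization and the density of repelling cycles. The hypothesis forces a local symmetry of a Poincar\'{e} function to solve a linear differential equation. Following the solution to infinity shows that the symmetry is affine, and this produces a period.
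\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be $\C$ or the Riemann sphere $\Chat$, and let $f \colon S \to S$ be holomorphic and \emph{nonlinear}, that is, neither constant nor injective. The \emph{multiplier} of $f$ at a periodic point of least period $n$ is the derivative of $f^{\circ n}$ at that point, computed in any local coordinate. The point is \emph{repelling} if its multiplier has modulus greater than $1$.

We call $f$ \emph{exceptional} if it is rational, of some degree $d \geq 2$, and is one of the following:
\begin{itemize}
\item a \emph{power map}, M\"{o}bius conjugate to $z^{d}$ or $z^{-d}$;
\item a \emph{Chebyshev map}, M\"{o}bius conjugate to $T_{d}$ or $-T_{d}$, where $T_{d}(x+x^{-1}) = x^{d}+x^{-d}$;
\item a \emph{Latt\`{e}s map}, satisfying $f \circ \Theta = \Theta \circ L$ for a holomorphic self-map $L$ of a torus $\C/\Lambda$ and a nonconstant holomorphic map $\Theta \colon \C/\Lambda \to \Chat$.
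\end{itemize}
An exceptional entire map is thus a polynomial, and it is of one of the first two kinds.

Each exceptional map has its multipliers in the ring of integers $\OK$ of an imaginary quadratic field $K \subset \C$ (see~\cite{M2006}). Ji and Xie established the converse, settling a conjecture of Milnor.

\begin{theorem}[{\cite[Theorem~1.12]{JX2023}}]
\label{theorem:rational}
Let $K$ be an imaginary quadratic field. If every multiplier of a rational map $f$ of degree at least $2$ belongs to $\OK$, then $f$ is a power, Chebyshev or Latt\`{e}s map.
\end{theorem}

Their argument passes through non-Archimedean dynamics. Buff, Gauthier, Huguin and Raissy replaced that step by a differential equation, and extended the result to entire maps.

\begin{theorem}[{\cite[Theorem~2]{BGHR2022}}]
\label{theorem:entire}
Let $K$ be an imaginary quadratic field. If every multiplier of a nonaffine entire map $f$ belongs to $\OK$, then $f$ is a power or Chebyshev map.
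\end{theorem}

The purpose of this note is to give a simpler proof of these two theorems. We keep three ideas from earlier work. The periodic orbits that shadow a homoclinic orbit, and the way the discreteness of $\OK$ is applied to their multipliers, come from~\cite[Lemma~3.1]{JX2023}. The differential equation is, up to a change of variables, the one in~\cite[\S 3.2]{BGHR2022}. The plan of encoding a homoclinic orbit by a local symmetry of a Poincar\'{e} function, proving that this symmetry is affine, and concluding with a theorem of Ritt~\cite{R1922} was used by Eremenko and van Strien~\cite{EvS2011} for real multipliers.

Two points are new. The first concerns the main difficulty, which is to show that a certain coefficient $b$ of the differential equation vanishes. In~\cite[\S 3.3]{BGHR2022}, this is done by writing down the equation of a second iterate and eliminating between the two. We observe instead that the solution is entire, and that its behavior at infinity is impossible unless $b = 0$ (Claim~\ref{claim:vanishing}). The second is that our homoclinic orbit may contain critical points. Consequently no horseshoe has to be built, and we do not need the result of Bergweiler~\cite[Proposition~B.3]{B2000}, based on the five islands theorem, that provides one in~\cite{BGHR2022}. We also prove the form of Ritt's theorem that we use. This proof applies directly to $f$, so no orbifold argument is needed to pass from an iterate back to $f$.

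\begin{remark}
We obtain the local form of both theorems stated in~\cite[Remark~3]{BGHR2022}: the hypothesis is needed only at the periodic points in one open set that meets the Julia set.
\end{remark}

For rational maps, stronger statements have been proved by means of arithmetic equidistribution. Huguin~\cite{H2023} replaced $\OK$ by an arbitrary number field, and further extensions are due to Ji, Xie and Zhang~\cite{JXZ2023} and to Zhang~\cite{Z2026}. Huguin's statement is false for entire maps, by a construction of Buff, Gorbovickis and Huguin~\cite{BGH2023}.

Section~\ref{section:exceptional} shows that a map with a periodic Poincar\'{e} function is exceptional. Section~\ref{section:proof} constructs such a function when the multipliers lie in $\OK$.

\section{Poincar\'{e} functions and exceptional maps}
\label{section:exceptional}

From now on, $f \colon S \to S$ is a nonlinear holomorphic map.

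\subsection{Poincar\'{e} functions}

A \emph{Poincar\'{e} function} of $f$ is a holomorphic map $\phi \colon \C \to S$, injective near $0$, such that
\[ \phi(\lambda z) = f^{\circ k} \circ \phi(z) \]
for some $k \geq 1$ and some $\lambda \in \C$ with $\lvert \lambda \rvert > 1$. Then $\phi(0)$ is a fixed point of $f^{\circ k}$ with multiplier $\lambda$.

We take the following three classical facts for granted.
\begin{itemize}
\item (Picard) A nonconstant holomorphic map $\C \to \Chat$ omits at most two values. A holomorphic map from a punctured disk to $\Chat$ that takes three values only finitely often extends holomorphically across the puncture.
\item (Koenigs, Poincar\'{e}) Every repelling fixed point $p$ of $f^{\circ k}$ is the value at $0$ of a Poincar\'{e} function with this $k$ (see~\cite[\S 8]{M2006b}).
\item (Fatou, Julia, Baker) The Julia set of $f$ is nonempty, and every open set that meets it contains infinitely many repelling periodic points (see~\cite[\S 14]{M2006b} and~\cite{Ba1968}, or~\cite{BD2000} for a short proof).
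\end{itemize}
The next observation will be used twice.

\begin{lemma}
\label{lemma:discrete}
Let $h$ be holomorphic near $0$ and let $D \subset \C$ be closed and discrete. If $h(x_{n}) \in D$ for a sequence of nonzero numbers $x_{n} \to 0$, then $h$ is constant near $0$.
\end{lemma}

\begin{proof}
The sequence $h(x_{n})$ converges, so it is eventually constant. Now apply the identity principle.
\end{proof}

\subsection{Periodic Poincar\'{e} functions}

The following result is Ritt's. We include a proof to keep the note self-contained and claim no originality for it (compare also~\cite[\S 3]{M2006}).

\begin{lemma}[\cite{R1922}]
\label{lemma:ritt}
If a Poincar\'{e} function of $f$ has a nonzero period, then $f$ is exceptional.
\end{lemma}

\begin{proof}
Let $\phi$, $k$, $\lambda$ be as above, and put $g = f^{\circ k}$ and $p = \phi(0)$. Let $\Lambda$ be the group of periods of $\phi$, which is discrete, and fix $\tau \in \Lambda \setminus \{0\}$. The points $q_{n} = \phi(\tau/\lambda^{n})$ are pairwise distinct for large $n$, and $g^{\circ n}(q_{n}) = \phi(\tau) = p$.

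We first show that, for $j \geq 0$ and $v \in \C$,
\begin{equation}
\label{equation:affine}
f^{\circ j} \circ \phi(v) = p \quad \Longrightarrow \quad f^{\circ j} \circ \phi(v+z) \equiv \phi(cz) \ \text{ for some } c \neq 0 .
\end{equation}
Since $\phi$ is injective near $0$, we can write $f^{\circ j} \circ \phi(v+z) = \phi(z h(z))$ with $h$ holomorphic near $0$. Take $z = \tau/\lambda^{n}$ with $n$ large and apply $g^{\circ n}$. This gives
\[ \phi\bigl( \tau h(\tau/\lambda^{n}) \bigr) = f^{\circ j} \circ \phi(\lambda^{n} v+\tau) = f^{\circ j} \circ \phi(\lambda^{n} v) = g^{\circ n}(p) = p . \]
As $\phi^{-1}(p)$ is closed and discrete, Lemma~\ref{lemma:discrete} shows that $h$ is a constant $c$, which is nonzero because $f^{\circ j} \circ \phi$ is nonconstant. This proves~\eqref{equation:affine}. Comparing the periods of the two sides, we see that $c\Lambda \subset \Lambda$, with equality if $j = 0$.

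By Picard's theorem, $f \circ \phi(w) = q_{n}$ for some $w$ and $n$, so~\eqref{equation:affine} applies with $j = 1$ and $v = \lambda^{n} w$. Hence $f \circ \phi = \phi \circ L$ for an affine map $L$ that descends to $\C/\Lambda$. If $\Lambda$ has rank $2$, then $S = \Chat$ by Liouville's theorem, and $f$ is a Latt\`{e}s map.

Otherwise, rescale $z$ so that $\Lambda = 2\pi i \Z$ and write $\phi(z) = \psi(e^{z})$. Since $\lambda\Lambda \subset \Lambda$, the number $\lambda$ is an integer, and on $\C^{*}$ we have
\[ g \circ \psi(x) = \psi(x^{\lambda}) \quad \text{and} \quad f \circ \psi(x) = \psi(\kappa x^{d}), \quad \text{with } \kappa \in \C^{*},\ d \in \Z \setminus \{0\} . \]
If $\psi(\beta) = p$, then~\eqref{equation:affine} with $j = 0$ gives $\psi(\beta x) \equiv \psi(x^{\pm 1})$. In particular, $\beta$ is a simple preimage of $p$. The sign $+$ forces $\beta = 1$. The sign $-$ occurs for at most one $\beta$, because the logarithm of the ratio of two such numbers is a period of $\phi$. So $\psi^{-1}(p)$ is either $\{1\}$, or a pair $\{1, \beta\}$ with $\psi(\beta/x) \equiv \psi(x)$.

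Each $q_{n}$ has finitely many preimages under $\psi$, since $\psi(x) = q_{n}$ implies $\psi(x^{\lambda^{n}}) = p$. By Picard's theorem, $\psi$ extends to a rational map. It does not take the value $p$ at $0$ or $\infty$, as otherwise the local degrees there in $g^{\circ 2} \circ \psi(x) = \psi(x^{\lambda^{2}})$ would give $\lambda^{2} = 1$. Thus $\psi$ has degree $1$ or $2$.

In degree $1$, the map $f$ is conjugate to $\kappa x^{d}$. In degree $2$, replace $\psi(x)$ by $\psi(\sqrt{\beta}\, x)$, which only changes $\kappa$. Then $\psi(1/x) = \psi(x)$, so $\psi(x) = \chi(x+1/x)$ for a M\"{o}bius map $\chi$, and
\[ \chi^{-1} \circ f \circ \chi(x+1/x) = \kappa x^{d}+\kappa^{-1} x^{-d} . \]
The left side is invariant under $x \mapsto 1/x$, so $\kappa = \pm 1$ and $f$ is conjugate to $\pm T_{\lvert d \rvert}$. In both cases $\lvert d \rvert \geq 2$, because $f$ is not injective. Hence $f$ is a power or Chebyshev map.
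\end{proof}

\section{Proof of the theorems}
\label{section:proof}

By Lemma~\ref{lemma:ritt}, both theorems and their local forms reduce to the following statement.

\begin{proposition}
\label{proposition:period}
Let $K$ be an imaginary quadratic field and let $U \subset S$ be an open set that meets the Julia set of $f$. If the multiplier of every periodic point of $f$ in $U$ belongs to $\OK$, then some Poincar\'{e} function of $f$ has a nonzero period.
\end{proposition}

We assume these hypotheses for the rest of the note. Since $\OK$ is a ring, the multiplier of any iterate of $f$ at a fixed point in $U$ also belongs to $\OK$.

\subsection{A local symmetry}

All but finitely many points of $S$ have at least four preimages under $f^{\circ 2}$; for transcendental $f$, this follows from Picard's theorem. Choose a repelling periodic point $p \in U \cap \C$ with this property, an integer $k \geq 2$ with $f^{\circ k}(p) = p$, and a Poincar\'{e} function $\phi$ with
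\[ \phi(0) = p, \qquad \phi(\lambda z) = f^{\circ k} \circ \phi(z), \qquad \lambda \in \OK . \]
The map $f^{\circ (k-2)} \circ \phi$ omits at most two of those four preimages, so $\phi(\lambda z) = p$ has at least two solutions. Hence there is $\alpha \neq 0$ with $\phi(\alpha) = p$. Let $m \geq 1$ be the local degree of $\phi$ at $\alpha$, and set
\[ \Phi(s) = \phi(\alpha s^{m}) \quad \text{and} \quad g = f^{\circ km}, \quad \text{so that} \quad \Phi(\lambda s) = g \circ \Phi(s) . \]
The map $\Phi$ takes the value $p$ at $0$ and at $1$, with local degree $m$ at both points. If $\phi^{-1}$ denotes the local inverse of $\phi$ that sends $p$ to $0$, then $\phi^{-1}(\Phi(e^{t}))/(\alpha e^{mt})$ has a zero of order $m$ at $t = 0$. Let $u$ be a holomorphic $m$th root of this function near $0$. Then $u$ has a simple zero at $0$ and
\begin{equation}
\label{equation:symmetry}
\Phi\bigl( e^{t} u(t) \bigr) = \Phi(e^{t}) .
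\end{equation}

\subsection{A linear differential equation}

\begin{claim}
\label{claim:equation}
There are $a \in \C^{*}$ and $b \in \C$ such that $u+u' = a+bu$.
\end{claim}

\begin{proof}
As $u$ is a local coordinate at $0$, we can write $1+u'/u = G \circ u$, where
\[ G(x) = \frac{a}{x}+\sum_{j \geq 0} c_{j} x^{j} \quad \text{and} \quad a = u'(0) \neq 0 . \]
For large $n$, let $t_{n} = u^{-1}(\lambda^{-n})$ and $s_{n} = \lambda^{-n} e^{t_{n}}$. The numbers $s_{n}$ are nonzero and tend to $0$, so $\Phi(s_{n}) \in U \cap \C$ and $\Phi'(s_{n}) \neq 0$ for large $n$. By~\eqref{equation:symmetry},
\[ g^{\circ n} \circ \Phi(\lambda^{-n} e^{t}) = \Phi\bigl( e^{t} u(t) \bigr) . \]
Evaluating at $t_{n}$ shows that $g^{\circ n}$ fixes $\Phi(s_{n})$. Differentiating at $t_{n}$ and dividing by $s_{n} \Phi'(s_{n})$ shows that the multiplier there is $G(\lambda^{-n})$. Thus $G(\lambda^{-n}) \in \OK$ for all large $n$.

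The function
\[ G(x/\lambda)-\lambda G(x) = \sum_{j \geq 0} c_{j} (\lambda^{-j}-\lambda) x^{j} \]
is holomorphic at $0$, and it takes values in the lattice $\OK$ at the points $\lambda^{-n}$ for large $n$. By Lemma~\ref{lemma:discrete}, it is constant. Therefore $c_{j} = 0$ for $j \geq 1$, and the claim holds with $b = c_{0}$.
\end{proof}

\subsection{Analytic continuation}

By Claim~\ref{claim:equation}, the function $y(t) = e^{t} u(t)$ solves $y' = a e^{t}+by$ with $y(0) = 0$. Hence
\[ y(t) = a \, \frac{e^{t}-e^{bt}}{1-b} \quad \text{if } b \neq 1, \qquad y(t) = a t e^{t} \quad \text{if } b = 1 . \]
In particular $y$ is entire, and~\eqref{equation:symmetry} extends by the identity principle:
\begin{equation}
\label{equation:global}
\Phi\bigl( y(t) \bigr) = \Phi(e^{t}) \quad \text{for all } t \in \C .
\end{equation}

\begin{claim}
\label{claim:vanishing}
The coefficient $b$ is zero.
\end{claim}

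\begin{proof}
Suppose first that $b \notin (-\infty, 0]$, and let $\sqrt{b}$ be its square root with positive real part. Along the ray $t = -r/\sqrt{b}$, both $e^{t}$ and $y(t)$ tend to $0$ as $r \to +\infty$. Since $\phi$ is injective near $0$, equation~\eqref{equation:global} gives $y(t)^{m} = e^{mt}$ far along this ray, and hence on all of $\C$. This is false at $t = 0$.

Suppose next that $b < 0$. Put $A = a/(1-b)$ and $x = e^{bt}$. For every determination of $x^{1/b}$, equation~\eqref{equation:global} reads
\[ \Phi\bigl( A(x^{1/b}-x) \bigr) = \Phi(x^{1/b}) . \]
Let $\lvert \zeta \rvert > 2$, and choose a branch of $x^{1/b}$ on the disk $\lvert x-\zeta \rvert \leq 1$. On this disk, $\lvert x^{1/b} \rvert \leq (\lvert \zeta \rvert-1)^{1/b} < 1$. By Rouch\'{e}'s theorem, the disk contains a solution of $x-\zeta = x^{1/b}$, and for this solution $\Phi(-A\zeta) = \Phi(x^{1/b})$. Letting $\zeta \to \infty$, we find that $\Phi$ tends to $\Phi(0)$ at infinity. So $\Phi$ is a nonconstant rational map. This is impossible, since $\Phi(\lambda^{n}) = g^{\circ n}(\Phi(1)) = p$ for all $n \geq 0$.
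\end{proof}

\subsection{The period}

With $b = 0$, equation~\eqref{equation:global} becomes $\Phi(s) = \Phi(as-a)$. We may either substitute $\lambda s$ for $s$ in this identity or apply $g$ to it, which gives
\[ \Phi(a\lambda s-a) = \Phi(\lambda s) = \Phi(a\lambda s-a\lambda) . \]
Thus $\tau = a(\lambda-1) \neq 0$ is a period of $\Phi$.

It remains to move the origin to a point where $\Phi$ is locally injective. For $n$ large, $\sigma = \tau/(\lambda^{n}-1)$ is such a point, being small and nonzero. Since $\lambda^{n} \sigma = \sigma+\tau$, we have
\[ g^{\circ n} \circ \Phi(\sigma+z) = \Phi(\sigma+\tau+\lambda^{n} z) = \Phi(\sigma+\lambda^{n} z) . \]
So $z \mapsto \Phi(\sigma+z)$ is a Poincar\'{e} function of $f$ with period $\tau$. This proves Proposition~\ref{proposition:period}, and with it Theorems~\ref{theorem:rational} and~\ref{theorem:entire}. \qed

\begin{thebibliography}{BGHR22}

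\bibitem[Bak68]{Ba1968}
I.~N. Baker, \emph{Repulsive fixpoints of entire functions}, Math. Z. \textbf{104} (1968), 252--256.

\bibitem[BD00]{BD2000}
Fran\c{c}ois Berteloot and Julien Duval, \emph{Une d\'{e}monstration directe de la densit\'{e} des cycles r\'{e}pulsifs dans l'ensemble de {J}ulia}, Complex analysis and geometry (Paris, 1997), Progr. Math., vol. 188, Birkh\"{a}user, Basel, 2000, pp.~221--222.

\bibitem[Ber00]{B2000}
Walter Bergweiler, \emph{The role of the {A}hlfors five islands theorem in complex dynamics}, Conform. Geom. Dyn. \textbf{4} (2000), 22--34.

\bibitem[BGH23]{BGH2023}
Xavier Buff, Igors Gorbovickis, and Valentin Huguin, \emph{Entire maps with rational preperiodic points and multipliers}, arXiv:2304.13674, 2023.

\bibitem[BGHR22]{BGHR2022}
Xavier Buff, Thomas Gauthier, Valentin Huguin, and Jasmin Raissy, \emph{Entire or rational maps with integer multipliers}, arXiv:2212.03661, 2022.

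\bibitem[EvS11]{EvS2011}
Alexandre Eremenko and Sebastian van Strien, \emph{Rational maps with real multipliers}, Trans. Amer. Math. Soc. \textbf{363} (2011), 6453--6463.

\bibitem[Hug23]{H2023}
Valentin Huguin, \emph{Rational maps with rational multipliers}, J. \'{E}c. polytech. Math. \textbf{10} (2023), 591--599.

\bibitem[JX23]{JX2023}
Zhuchao Ji and Junyi Xie, \emph{Homoclinic orbits, multiplier spectrum and rigidity theorems in complex dynamics}, Forum Math. Pi \textbf{11} (2023), Paper No. e11.

\bibitem[JXZ23]{JXZ2023}
Zhuchao Ji, Junyi Xie, and Geng-Rui Zhang, \emph{Space spanned by characteristic exponents}, arXiv:2308.00289, 2023.

\bibitem[Mil06a]{M2006b}
John Milnor, \emph{Dynamics in one complex variable}, third ed., Annals of Mathematics Studies, vol. 160, Princeton University Press, Princeton, NJ, 2006.

\bibitem[Mil06b]{M2006}
John Milnor, \emph{On {L}att\`{e}s maps}, Dynamics on the {R}iemann sphere, Eur. Math. Soc., Z\"{u}rich, 2006, pp.~9--43.

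\bibitem[Rit22]{R1922}
J.~F. Ritt, \emph{Periodic functions with a multiplication theorem}, Trans. Amer. Math. Soc. \textbf{23} (1922), no.~1, 16--25.

\bibitem[Zha26]{Z2026}
Geng-Rui Zhang, \emph{Multiplier lengths of rational maps and finitely generated fields}, arXiv:2612.16712, 2026.

\end{thebibliography}

\end{document}
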